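\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dfd}{\mathrm{D}_{\mathrm{fd}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\env}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lten}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
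\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\BarC}{Bar}

\title{Locally Finite Models of Smooth and Proper dg Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth and proper dg algebra over a field is
quasi-isomorphic to one that is finite-dimensional in each degree, and that its
perfect derived category is the stable category of a Hom-finite Frobenius
category. The second conclusion also holds for the bounded derived category of
any projective scheme. Both conclusions can fail for a dg algebra that is proper
but not smooth.
\end{abstract}

\section{Introduction}

The triangulated categories of algebraic geometry and representation theory are
presented in two standard ways: as homotopy categories of dg categories
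\cite{BK} and as stable categories of Frobenius categories \cite{Hap}. The usual
constructions, by injective, \v{C}ech or Dolbeault resolutions, have
infinite-dimensional morphism spaces even when the triangulated category is
Hom-finite. There are well-known exceptions. The Bernstein--Gelfand--Gelfand
correspondence \cite{BGG} describes $\Db(\coh \mathbb{P}^n)$ by
finite-dimensional graded modules over an exterior algebra. Happel \cite{Hap}
embeds the bounded derived category of a finite-dimensional algebra in the
stable category of a Hom-finite Frobenius category, and Orlov \cite{Orl09} does
the same for arithmetically Gorenstein schemes of non-positive Gorenstein
parameter. This raises the general problem of when finiteness of cohomology can
be realized on the level of cochains.

The strongest form of the problem asks whether a proper dg algebra is
quasi-isomorphic to a finite-dimensional one. This is so for dg algebras coming
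from exceptional collections \cite{Bod} and, by a theorem of Raedschelders and
Stevenson, for connective ones (\cite[Cor.~3.12]{RS}, \cite[Thm.~A.3]{Goo24}).
Efimov \cite[Thm.~5.4]{Efi20a} showed that it is false in general. In fact it
fails for very simple varieties: by Orlov \cite[Cor.~2.21]{Orl20}, a smooth
finite-dimensional dg algebra has finitely generated $K_0$, which excludes every
smooth projective complex curve of positive genus. See \cite{Goo26} for further
constraints.

These obstructions leave open the following two questions about a proper dg
algebra $A$.
\begin{enumerate}
\item[(a)] Is $A$ quasi-isomorphic to a \emph{locally finite} dg algebra, i.e.,
  one that is finite-dimensional in each degree?
\item[(b)] Does $\Perf A$ have a \emph{Hom-finite Frobenius model}, i.e., is it
  the stable category of a Frobenius category with finite-dimensional morphism
  spaces?
\end{enumerate}
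We do not know of a source that records the questions in exactly this form. To
our knowledge, neither has been answered for smooth and proper dg algebras, and
(a) has not been answered even for those arising from smooth projective
varieties. We answer both, over an arbitrary field
(cf.\ Theorems~\ref{finite-type}, \ref{projective} and \ref{counterexample}).

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item Every smooth and proper dg algebra $A$ is quasi-isomorphic to a bounded
  below, locally finite dg algebra, and $\Perf A$ has a Hom-finite Frobenius
  model. More generally, the modules with finite-dimensional cohomology over a
  dg algebra of finite type admit a bounded below, locally finite dg
  enhancement.
\item For every projective scheme $X$, the category $\Db(\coh X)$ has a
  Hom-finite Frobenius model.
\item There is a dg algebra with $16$-dimensional cohomology, concentrated in
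  degrees $0$, $1$ and $2$, for which both \textup{(a)} and \textup{(b)} have
  negative answers.
\end{enumerate}
\end{theorem*}

By Orlov's result, ``bounded below'' cannot be improved to ``bounded'' in
part~(1). Part~(2) makes no assumption on the singularities of $X$. The
obstruction in part~(3) depends only on the triangulated structure, so it rules
out all enhancements at once.

For part~(1), we present a dg algebra of finite type as a localization of a
directed dg category. That finite cell algebras are localizations of
\emph{proper} directed dg categories is an observation associated with
Kontsevich and Efimov. For their retracts there is an obstruction of Wall type,
found by Efimov; see the account in \cite[Sec.~3]{Ram}. We avoid it by allowing
the morphism complexes to be infinite in the negative direction. The two main
steps are a description of a retract as a localization of a gluing along a
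perfect bimodule, which is a relative form of Mather's mapping torus trick
\cite{Mat}, and a lift of that bimodule by an Eilenberg swindle whose terms move
off to infinity, as in Wall's work \cite{Wal}. Gluing of localizations is used
systematically in \cite{Efi20b}.

Part~(2) combines Happel's embedding and Orlov's semiorthogonality argument
\cite{Orl09} (see also \cite{MY}) with the Gorenstein trivial extension of
\cite{Jor} and the Cohen--Macaulay dg modules of \cite{IY,Jin}. For
arithmetically Cohen--Macaulay schemes these known techniques suffice. The
general case requires an additional truncation argument. Part~(3) compares the
number of possible Toda brackets with the number of possible composition laws.
The count uses the zero-pattern bound of \cite{RBG} and is in the spirit of
multiparty communication complexity \cite{CFL}.

\subsection*{Outline}

Section~\ref{background} fixes terminology, and Section~\ref{localizations}
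collects properties of finite localizations. In Section~\ref{gluing} we show
that directed presentations survive gluing along perfect bimodules, and in
Section~\ref{cells} we express cell attachments and retracts by such gluings.
Section~\ref{models} deduces part~(1). Sections~\ref{schemes} and
\ref{obstruction} prove parts~(2) and (3); they depend only on
Section~\ref{background}.

\section{Enhancements and Frobenius models}\label{background}

We work over a field $k$. All categories and functors are $k$-linear and
complexes are graded cohomologically. Our reference for dg categories is
\cite{Kel}.

A \emph{module} over a dg category $\Lambda$ is a covariant dg functor to
complexes. A \emph{bimodule} is a module over
$\Lambda^\env = \Lambda^\op \otimes \Lambda$. We write $\D(\Lambda)$ for the
derived category and $\Perf \Lambda$ for its subcategory of compact objects.
Semi-free modules are h-projective and h-flat. Since $k$ is a field, a semi-free
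bimodule is h-flat on either side. For a dg algebra $A$, we write $\Dfd(A)$ for
the subcategory of modules with finite-dimensional total cohomology. Its
\emph{standard enhancement} is the dg category of semi-free modules with this
property.

\begin{definition}
A complex is \emph{locally finite} if it is finite-dimensional in each degree.
It is \emph{almost finite} if it is locally finite and bounded above. A dg
category is locally finite, almost finite or bounded below if all its morphism
complexes are. We use the same terms for modules, referring to their values.
\end{definition}

Almost finite complexes are closed under shifts, cones and tensor products.

\begin{lemma}\label{frobenius}
\leavevmode
\begin{enumerate}
\item A triangulated category with a locally finite dg enhancement has a
  Hom-finite Frobenius model.
\item If a triangulated category has a Hom-finite Frobenius model, then so does
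  every full triangulated subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the dg category $\cat{C}$ of finite one-sided twisted complexes over
the enhancement is again locally finite. The category $Z^0\cat{C}$ with the
graded split conflations is Frobenius, with stable category $H^0\cat{C}$; cf.\
\cite[Lem.~3.3]{Kel}. For (2), take the objects of the model that are stably
isomorphic to objects of the subcategory. They include the projective-injectives
and are closed under extensions, syzygies and cosyzygies.
\end{proof}

\begin{definition}
Let $A$ be a dg algebra.
\begin{enumerate}
\item $A$ is \emph{proper} if $H^*A$ is finite-dimensional, and \emph{smooth} if
  it is perfect as a bimodule.
\item $A$ is a \emph{finite cell algebra} if it is obtained from $k$ by finitely
  many \emph{cell attachments} $B \subseteq B\langle x\rangle$, where $x$ is a
  free homogeneous generator with $dx \in B$.
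\item $A$ is \emph{of finite type} if it is Morita equivalent to a retract, in
  the homotopy category of dg algebras, of a finite cell algebra.
\end{enumerate}
\end{definition}

\begin{theorem}[{To\"en--Vaqui\'e
\cite[Prop.~2.2, Lem.~2.8, Cor.~2.13, Prop.~2.14]{TV}}]\label{TV}
A dg algebra of finite type is smooth. A smooth and proper dg algebra $A$ is of
finite type and satisfies $\Perf A = \Dfd(A)$. \qed
\end{theorem}

\section{Finite localizations}\label{localizations}

A dg functor $\pi \colon \Lambda \to \Gamma$ has a restriction functor
$\pi^* \colon \D(\Gamma) \to \D(\Lambda)$, with left adjoint
$\pi_! = \Gamma \Lten_\Lambda -$. For $s \in \D(\Lambda)$, let $s^\perp$ be the
full subcategory of all $V$ with $\RHom(s,V) = 0$. The results of this section
are standard.

\begin{definition}
A dg functor $\pi \colon \Lambda \to \Gamma$ is a \emph{finite localization} if
it is surjective on objects and $\pi^*$ is fully faithful with essential image
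$s^\perp$ for some $s \in \Perf \Lambda$. We then call $\pi$ a finite
localization \emph{at $s$}.
\end{definition}

For example, a quasi-isomorphism of dg algebras is a finite localization at $0$.

\begin{lemma}\label{criterion}
Let $\pi \colon \Lambda \to \Gamma$ be surjective on objects and let
$s \in \Perf \Lambda$ satisfy $\pi_! s = 0$. If the unit $V \to \pi^*\pi_! V$ is
invertible for all $V \in s^\perp$, then $\pi$ is a finite localization at $s$.
\end{lemma}

\begin{proof}
The functor $\pi^*$ is conservative and takes values in $s^\perp$. By a triangle
identity it inverts the counit, so the counit is invertible.
\end{proof}

\begin{theorem}[{Neeman \cite[Thm.~2.1]{Nee}}]\label{neeman}
Let $\pi \colon \Lambda \to \Gamma$ be a finite localization at $s$. The kernel
of $\pi_!$ is the localizing subcategory generated by $s$. The functor
$\Perf\Lambda/\thick(s) \to \Perf\Gamma$ is fully faithful, and every perfect
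$\Gamma$-module is a summand of an object in its image. \qed
\end{theorem}

In particular, $P \oplus P[1]$ lies in the essential image for every
$P \in \Perf\Gamma$. Indeed, it is the cone of the endomorphism $0 \oplus \id$
of an object $P \oplus P'$ of the image.

\begin{lemma}\label{closure}
\leavevmode
\begin{enumerate}
\item Finite localizations are closed under composition.
\item If $\pi \colon \Lambda \to \Gamma$ is a finite localization, then so is
  $\pi^\env \colon \Lambda^\env \to \Gamma^\env$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi \colon \Lambda \to \Gamma$ be a finite localization at $s$. Given a
finite localization of $\Gamma$ at $t$, choose a perfect $t'$ with
$\pi_! t' \cong t \oplus t[1]$. Then $(s \oplus t')^\perp = \pi^*(t^\perp)$,
which proves (1).

For (2), let $I$ be the fiber of the map of $\Lambda$-bimodules
$\Lambda \to \Gamma$. Each $I(x,-)$ is the fiber of the unit at $\Lambda(x,-)$.
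It is therefore killed by $\pi_!$ and lies in the localizing subcategory
generated by $s$. Hence, if $W$ is a right module with $W \Lten_\Lambda s = 0$,
then $W \to W \Lten_\Lambda \Gamma$ is invertible. Note that
$W \Lten_\Lambda s \cong \RHom(s^\vee, W)$, where $s^\vee$ is the perfect right
module dual to $s$. Put
\[
  t = \bigoplus_x \bigl(\Lambda(-,x) \otimes s\bigr) \oplus
      \bigoplus_x \bigl(s^\vee \otimes \Lambda(x,-)\bigr).
\]
We only use the lemma for dg categories with finitely many objects, and we
assume this here, so $t$ is perfect. We have $\pi^\env_! t = 0$, since induction
commutes with duals of perfect modules. If $X \in t^\perp$, then both
$X \to \Gamma \Lten_\Lambda X$ and $X \to X \Lten_\Lambda \Gamma$ are
invertible. Thus so is the unit
$X \to \Gamma \Lten_\Lambda X \to \Gamma \Lten_\Lambda X \Lten_\Lambda \Gamma$,
and Lemma~\ref{criterion} applies.
\end{proof}

\section{Gluing along perfect bimodules}\label{gluing}

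We now introduce the presentations from which the locally finite models will be
obtained.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A dg category $\Lambda$ is \emph{directed} if its objects can be numbered
  $1,\dots,n$ so that $\Lambda(x,x) = k$ and $\Lambda(x,y) = 0$ for $x > y$.
\item A \emph{directed presentation} of a dg category $\Gamma$ is a finite
  localization $\Lambda \to \Gamma$ with $\Lambda$ directed and almost finite.
\end{enumerate}
\end{definition}

If $\Lambda$ is directed and almost finite, then so is $\Lambda^\env$.

\begin{lemma}\label{resolution}
Over an almost finite directed dg category $\Lambda$, a module $M$ with almost
finite cohomology has an almost finite semi-free resolution.
\end{lemma}

\begin{proof}
Starting from $F_0 = 0$, we construct maps $F_j \to M$ from almost finite
semi-free modules whose cones $C_j$ are acyclic at the objects $1,\dots,j$. The
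graded vector space $H = H^*(C_{j-1}(j))$ is almost finite. A choice of
representing cocycles gives a map
$\varphi \colon \Lambda(j,-) \otimes H \to C_{j-1}$. Its two components define
an extension $F_j$ of $\Lambda(j,-) \otimes H$ by $F_{j-1}$ and a map
$F_j \to M$ with $C_j \cong \cone\varphi$. The map $\varphi$ is a
quasi-isomorphism at $j$, and its source vanishes at all smaller objects.
\end{proof}

A perfect bimodule need not lift along a finite localization to a perfect one.
The next proposition shows that it always lifts to an almost finite one.

\begin{proposition}\label{swindle}
Let $\pi \colon \Lambda \to B$ be a directed presentation of a dg algebra and
let $P$ be a perfect $B$-bimodule. There are an almost finite semi-free
$\Lambda$-bimodule $M$ and a map of $\Lambda$-bimodules $M \to P$ such that
$B \otimes_\Lambda M \otimes_\Lambda B \to P$ is a quasi-isomorphism.
\end{proposition}

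\begin{proof}
Write $L = \pi^\env_!$. By Lemma~\ref{closure} and Theorem~\ref{neeman}, there
is a perfect $\Lambda$-bimodule $Q$ with $LQ \cong P \oplus P[1]$. Consider the
inclusion
\[
  L(Q[1]) \cong P[1] \oplus P[2] \longrightarrow
  P \oplus P[1] \oplus P[2] \oplus P[3] \cong L(Q \oplus Q[2]).
\]
By Theorem~\ref{neeman} it is represented by a fraction. So, up to an
isomorphism of its source, it is the image of a morphism
$\theta \colon Q' \to Q \oplus Q[2]$ with $Q'$ perfect. The shifts $\theta[2j]$
assemble into a morphism
\[
  \Theta \colon \bigoplus_{j \ge 0} Q'[2j] \longrightarrow
  \bigoplus_{j \ge 0} Q[2j].
\]
Since $L$ preserves sums, $L\Theta$ is the inclusion
$\bigoplus_{n \ge 1} P[n] \to \bigoplus_{n \ge 0} P[n]$. Hence
$L(\cone\Theta) \cong P$.

The perfect bimodules $Q$ and $Q'$ have almost finite cohomology. So do the two
infinite sums, because only finitely many summands contribute to each degree.
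By Lemma~\ref{resolution}, $\cone\Theta$ has an almost finite semi-free
resolution $M$. As $B \otimes_\Lambda M \otimes_\Lambda B$ is semi-free, the
isomorphism $LM \cong P$ is represented by a map of bimodules.
\end{proof}

For a $\Lambda$-bimodule $M$, the \emph{gluing} $T(\Lambda,M)$ is the dg
category consisting of two copies of $\Lambda$, with morphism complexes $M(x,y)$
from the first copy to the second and zero in the other direction. If $\Lambda$
is directed and both $\Lambda$ and $M$ are almost finite, then $T(\Lambda,M)$ is
directed and almost finite.

A $T(\Lambda,M)$-module $V$ consists of $\Lambda$-modules $V_1$, $V_2$ and a map
$M \otimes_\Lambda V_1 \to V_2$. The representable modules have the forms
$(\Lambda(x,-), M(x,-))$ and $(0,\Lambda(x,-))$. This gives the following.

\begin{lemma}\label{semifree}
Suppose that each $M(x,-)$ is h-flat and let $V$ be a semi-free
$T(\Lambda,M)$-module. Then $V_1$ and $V_2$ are h-flat, and
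$M \otimes_\Lambda V_1 \to V_2$ is a split monomorphism of graded modules. \qed
\end{lemma}

\begin{proposition}\label{glue}
If a dg algebra $B$ has a directed presentation and $P$ is a perfect
$B$-bimodule, then $T(B,P)$ has a directed presentation.
\end{proposition}

\begin{proof}
Let $\Lambda \to B$ be a directed presentation, localizing at $s$, and choose
$M \to P$ as in Proposition~\ref{swindle}. We apply Lemma~\ref{criterion} to the
resulting dg functor $\sigma \colon T(\Lambda,M) \to T(B,P)$. Let $t$ be the sum
of the modules induced from $s$ along the two inclusions of $\Lambda$. Then
$\sigma_! t = 0$, and $V \in t^\perp$ if and only if $V_1, V_2 \in s^\perp$.

Let $V \in t^\perp$ be semi-free. By Lemma~\ref{semifree}, the maps
$V_j \to B \otimes_\Lambda V_j$ are quasi-isomorphisms. The first component of
$\sigma_! V$ is $B \otimes_\Lambda V_1$, and the second is the pushout of
\[
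  P \otimes_\Lambda V_1 \longleftarrow
  B \otimes_\Lambda M \otimes_\Lambda V_1 \longrightarrow
  B \otimes_\Lambda V_2 .
\]
The right map is injective by Lemma~\ref{semifree}. The left map is the
composite
\[
  B \otimes_\Lambda M \otimes_\Lambda V_1 \longrightarrow
  B \otimes_\Lambda M \otimes_\Lambda B \otimes_\Lambda V_1 \longrightarrow
  P \otimes_\Lambda V_1 .
\]
Both factors are quasi-isomorphisms: the first since $B \otimes_\Lambda M$ is
h-flat as a right module, and the second since $V_1$ is h-flat. Therefore
$B \otimes_\Lambda V_2 \to (\sigma_! V)_2$ is a quasi-isomorphism, and the unit
at $V$ is invertible.
\end{proof}

\section{Cell attachments and retracts}\label{cells}

In this section we show that both operations used to build dg algebras of finite
type are localizations of gluings along perfect bimodules.

The two arguments have a common setting. Let $r \colon B \to A$ be a
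homomorphism of dg algebras. Let $N$ be a $B$-bimodule that contains $B$ as a
sub-bimodule and is h-flat as a left module, and let $\rho \colon N \to A$ be a
map of $B$-bimodules extending $r$. These data define a dg functor
$\pi \colon T(B,N) \to A$. For a $T(B,N)$-module $V$, the element $1 \in N$ acts
by a $B$-linear map $\alpha \colon V_1 \to V_2$. Put $U_j = A \otimes_B V_j$,
let $\eta_j \colon V_j \to U_j$ be the map $v \mapsto 1 \otimes v$, and define
\[
  K(V) = \cone\bigl(A \otimes_B N \otimes_B V_1 \to U_1 \oplus U_2\bigr), \qquad
  a \otimes n \otimes v \mapsto (-a\rho(n) \otimes v,\ a \otimes nv).
\]

\begin{lemma}\label{test}
Suppose that for every semi-free $V$ for which $\alpha$ is a quasi-isomorphism,
at least one of the maps $\eta_j \colon V_j \to K(V)$ is a quasi-isomorphism.
Then $\pi$ is a finite localization.
\end{lemma}

\begin{proof}
Let $s$ be the cone of the map between the two representable modules given by
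$1 \in N$. Then $\pi_! s = 0$, and $V \in s^\perp$ exactly when $\alpha$ is a
quasi-isomorphism. For semi-free $V$, the map defining $K(V)$ is injective by
Lemma~\ref{semifree}, and its cokernel is $\pi_! V$. The components
$V_j \to \pi_! V$ of the unit are induced by the $\eta_j$, and the first is the
composite of $\alpha$ with the second. So if one is a quasi-isomorphism, both
are. Now apply Lemma~\ref{criterion}.
\end{proof}

\begin{proposition}\label{cell}
If a smooth dg algebra $B$ has a directed presentation, then so does every cell
attachment $A = B\langle x\rangle$.
\end{proposition}

\begin{proof}
Let $A_n \subseteq A$ be spanned by the words with at most $n$ occurrences of
$x$, so that $A_{-1} = 0$ and $A_0 = B$. Take $N = A_1$, and let $r$ and $\rho$
be the inclusions. The quotient $\bar N = N/B$ is a shifted free bimodule of
rank one. Hence $N$ is perfect, and h-flat as a left module. By
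Proposition~\ref{glue} and Lemma~\ref{closure}, it suffices to check the
hypothesis of Lemma~\ref{test}.

The filtration of $A$ is split as a filtration of graded bimodules. So $K(V)$ is
the union of the subcomplexes
\[
  K_n = \cone\bigl(A_n \otimes_B N \otimes_B V_1 \to
  (A_{n+1} \otimes_B V_1) \oplus (A_n \otimes_B V_2)\bigr), \qquad n \ge -1,
\]
and $K_{-1} = V_1$. Since $A_n/A_{n-1} \cong \bar N^{\otimes_B n}$, we have
\[
  K_n/K_{n-1} \cong \bar N^{\otimes_B n} \otimes_B
  \cone\bigl(N \otimes_B V_1 \to (\bar N \otimes_B V_1) \oplus V_2\bigr).
\]
The map inside this cone restricts to $\alpha$ on the submodules $V_1$ and
$V_2$, and induces $-\id$ on the quotients. It is therefore a quasi-isomorphism.
As $\bar N^{\otimes_B n}$ is h-flat on the right, all $K_n/K_{n-1}$ are acyclic.
Hence $V_1 \to K(V)$ is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{retract}
Let $i \colon A \to B$ and $r \colon B \to A$ be homomorphisms of smooth dg
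algebras with $ri = \id$. If $B$ has a directed presentation, then so does $A$.
\end{proposition}

\begin{proof}
Put $e = ir$, so that $ei = i$ and $re = r$. Let $B_e$ be the bimodule $B$ with
right action twisted by $e$, and write $1_e$ for its element $1$. Let
$\BarC(B,A,B)$ be the two-sided bar construction, a semi-free bimodule
representing $B \Lten_A B$. Compose its augmentation to $B \otimes_A B$ with the
map $b \otimes b' \mapsto (bb', -b\,e(b'))$, and define
\[
  N = \cone\bigl(\BarC(B,A,B) \to B \oplus B_e\bigr).
\]
This bimodule contains $B$ and is h-flat as a left module. It is perfect: $B$ is
perfect, $B_e$ is induced from $B$ along $e$ on the left, and $\BarC(B,A,B)$ is
induced from the perfect $A$-bimodule $A$. Let $\rho \colon N \to A$ be $r$ on
both $B$ and $B_e$, and zero on the bar construction. It is a map of dg
bimodules because $re = r$. As before, it suffices to check the hypothesis of
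Lemma~\ref{test}.

Let $V$ be semi-free with $\alpha$ a quasi-isomorphism. Since $V_1$ and $V_2$
are h-flat, $A \otimes \alpha \colon U_1 \to U_2$ is a quasi-isomorphism too.
Let $\beta \colon V_1 \to V_2$ be the action of $1_e$. It is homotopic to
$\alpha$ as a map of complexes, because $1 - 1_e$ is a coboundary in $N$. Since
$\beta(bv) = e(b)\beta(v)$, there is a well-defined chain map
\[
  \tilde\beta \colon U_1 \to V_2, \qquad a \otimes v \mapsto i(a)\beta(v),
\]
and $\tilde\beta\eta_1 = \beta$. It follows that $H^*\eta_1$ is injective. So is
$H^*\eta_2$, because $(A \otimes \alpha)\eta_1 = \eta_2\alpha$.

Let $\epsilon \colon \BarC(A,A,V_1) \to V_1$ be the augmentation, which is a
quasi-isomorphism. Using $ri = \id$ and $re = r$, we identify
\[
  A \otimes_B N \otimes_B V_1 =
  \cone\bigl((\eta_1\epsilon, -\eta_1\epsilon) \colon
  \BarC(A,A,V_1) \to U_1 \oplus U_1\bigr).
\]
In the definition of $K(V)$, the map from this complex to $U_1$ is
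$(u,u') \mapsto -u-u'$, and it vanishes on the bar construction. It is
surjective, and its kernel $C$ is identified with $\cone(\eta_1\epsilon)$ by
means of $u \mapsto (u,-u)$. Hence $K(V)$ is quasi-isomorphic to its subcomplex
$\cone(\gamma \colon C \to U_2)$, where $\gamma$ is the restriction of the map
to $U_2$. On $U_1 \subseteq C$ we have
\[
  \gamma|_{U_1} = A \otimes \alpha - \eta_2\tilde\beta .
\]
Since $H^*\eta_1$ is injective, $H^*C = \coker H^*\eta_1$. By the last formula,
the composite
\[
  \coker H^*\eta_1 = H^*C \xrightarrow{\ \gamma\ } H^*U_2
  \longrightarrow \coker H^*\eta_2
\]
is induced by $A \otimes \alpha$, so it is bijective. As $H^*\eta_2$ is
injective, $(\gamma,\eta_2) \colon C \oplus V_2 \to U_2$ is a quasi-isomorphism.
Equivalently, $V_2 \to \cone\gamma$ is a quasi-isomorphism, as required.
\end{proof}

\section{Locally finite models of dg algebras of finite type}\label{models}

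We can now prove the first part of the main theorem.

\begin{theorem}\label{presentation}
Every dg algebra of finite type is Morita equivalent to a dg algebra with a
directed presentation.
\end{theorem}

\begin{proof}
All dg algebras in this proof are smooth by Theorem~\ref{TV}. The identity is a
directed presentation of $k$, so every finite cell algebra has one by
Proposition~\ref{cell}.

Let $A$ be a homotopy retract of a finite cell algebra $B_0$. We use the model
structure on dg algebras in which the fibrations are the surjections, and we may
assume that $A$ is cofibrant. Since $B_0$ is cofibrant and all objects are
fibrant, the retraction is represented by a homomorphism $B_0 \to A$. Factor it
as a quasi-isomorphism $B_0 \to B$ followed by a fibration $r \colon B \to A$.
Then $B$ has a directed presentation by Lemma~\ref{closure}. The fibration $r$
has a section up to homotopy, and hence a strict section by homotopy lifting.
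Proposition~\ref{retract} now applies.
\end{proof}

\begin{theorem}\label{finite-type}
Let $A$ be a dg algebra of finite type.
\begin{enumerate}
\item The standard enhancement of $\Dfd(A)$ is quasi-equivalent to a bounded
  below, locally finite dg category. Hence $\Dfd(A)$ has a Hom-finite Frobenius
  model.
\item If $A$ is smooth and proper, then the same holds for $\Perf A$, and $A$ is
  quasi-isomorphic to a bounded below, locally finite dg algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
A module $V$ lies in $\Dfd(A)$ if and only if $\RHom(P,V)$ has
finite-dimensional cohomology for all perfect $P$. So (1) is Morita invariant,
and we may assume that there is a directed presentation
$\pi \colon \Lambda \to A$, localizing at $s$.

Let $\cat{M}$ be the dg category of strictly unital $A_\infty$-modules over
$\Lambda$. It is an enhancement of $\D(\Lambda)$, compatibly with the inclusion
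of dg modules, and each of its objects is isomorphic in $H^0\cat{M}$ to a
minimal one \cite[Chs.~3--5]{LH}. Let $\cat{C} \subseteq \cat{M}$ be the full
subcategory of modules that lie in $s^\perp$ and have finite-dimensional values.
Restriction along $\pi$ is a quasi-fully faithful dg functor from the standard
enhancement of $\Dfd(A)$ to $\cat{M}$. Its essential image in $H^0\cat{M}$
consists of the objects of $s^\perp$ with finite-dimensional cohomology, and
this is also the essential image of $\cat{C}$. Hence the two dg categories are
quasi-equivalent.

Since $\Lambda$ is directed, the graded vector space $\cat{C}(V,W)$ is the
finite sum
\[
  \bigoplus_{p \ge 0}\ \bigoplus_{x_0 < \dots < x_p}
  \Hom_k\bigl(\Lambda(x_{p-1},x_p)[1] \otimes \dots \otimes
  \Lambda(x_0,x_1)[1] \otimes V(x_0),\ W(x_p)\bigr).
\]
In each summand the source is almost finite and the target is
finite-dimensional. So $\cat{C}(V,W)$ is locally finite and bounded below.
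Together with Lemma~\ref{frobenius}, this proves (1).

In (2), we have $\Perf A = \Dfd(A)$ by Theorem~\ref{TV}. The opposite of the
endomorphism algebra of the object of $\cat{C}$ corresponding to the free module
is the required model of $A$.
\end{proof}

\begin{corollary}
Let $X$ be a proper scheme over $k$. If $X$ is smooth, or if $k$ has
characteristic zero, then the standard enhancement of $\Perf X$ is
quasi-equivalent to a bounded below, locally finite dg category.
\end{corollary}

\begin{proof}
In the first case $\Perf X$ is smooth and proper \cite[Lem.~3.27]{TV}. In the
second it embeds quasi-fully faithfully into a smooth and proper dg category
\cite[Thm.~1.4]{KL}.
\end{proof}

\section{Frobenius models of projective schemes}\label{schemes}

When $X$ is singular, $\Db(\coh X)$ is not proper, and we construct a Frobenius
model directly. We will use the following theorem.

\begin{theorem}[{Iyama--Yang \cite[Thm.~3.1]{IY}}]\label{IY}
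Let $\cat{P}$ be a functorially finite subcategory of a triangulated category
$\cat{D}$, closed under finite sums and summands, with
$\Hom(\cat{P},\cat{P}[n]) = 0$ for $n > 0$. Suppose that every $M \in \cat{D}$
satisfies $\Hom(M,\cat{P}[n]) = 0 = \Hom(\cat{P},M[n])$ for $n \gg 0$, and let
$\cat{Z}$ consist of those $M$ that satisfy this for all $n > 0$. Then the
functor $\cat{Z}/[\cat{P}] \to \cat{D}/\thick\cat{P}$ is an equivalence, where
$[\cat{P}]$ is the ideal of morphisms that factor through $\cat{P}$. \qed
\end{theorem}

Let $R$ be the homogeneous coordinate ring of a closed subscheme
$X \subseteq \mathbb{P}^d$. Represent a graded dualizing complex of $R$ by a
complex $\omega$ of finitely generated graded modules, shifted so that it lies
in cohomological degrees $[-m,0]$. Let $B = R \oplus \omega$ be the trivial
square-zero extension. We give $R$ \emph{weight} $0$ and $\omega$ weight $1$.
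In this section all modules carry, besides the cohomological degree, a
$\mathbb{Z}^2$-grading by internal degree and weight, and morphisms preserve it.

Let $\cat{D}$ be the derived category of dg $B$-modules whose total cohomology
is finitely generated over $R$. Let $\cat{P} \subseteq \cat{D}$ consist of the
summands of finite sums of the twists $B(a)$, $a \in \mathbb{Z}^2$. Choose a
graded injective resolution $\omega \to I$ over $R$, placed in weight $1$. Since
$\omega$ is dualizing, the graded Hom functor $\DD = \Hom_R(-,I)$ is a duality
on $\cat{D}$. The $B$-linear map $B \to \DD B$ sending $1$ to the composite
$B \to \omega \to I$ is the sum of the quasi-isomorphisms
$R \to \Hom_R(\omega,I)$ and $\omega \to I$. Thus $\DD B \cong B$, and
\[
  \Hom_{\cat{D}}(B(-a),M[n]) = H^n(M)_a, \qquad
  \Hom_{\cat{D}}(M,B(a)[n]) = H^n(\DD M)_a .
\]
Finitely many generators of $H^0M$ give a right $\cat{P}$-approximation of $M$,
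and duality gives left approximations. So Theorem~\ref{IY} applies, with
\[
  \cat{Z} = \{ M \in \cat{D} : H^{>0}M = 0 = H^{>0}\DD M \}.
\]

\begin{lemma}\label{truncation}
The category $\cat{D}/\thick\cat{P}$ has a Hom-finite Frobenius model.
\end{lemma}

\begin{proof}
Let $\cat{A}$ be the abelian category of dg $B$-modules that are finitely
generated over $R$ and concentrated in cohomological degrees $[-m,0]$. It is
Hom-finite, because the graded pieces of $R$ are finite-dimensional.

An object $M \in \cat{Z}$ has cohomology in degrees $[-m,0]$, since
$M \cong \RHom_R(\DD M,\omega)$. As $R$ is noetherian, $M$ has a semi-free
resolution $F$ with generators in degrees $\le 0$, finitely many in each degree.
Call such resolutions of objects of $\cat{Z}$ \emph{good}, and put
\[
  \tau F = F/(F^{<-m} + dF^{-m-1}) \in \cat{A}.
\]
The map $F \to \tau F$ is a quasi-isomorphism, and every map from $F$ to an
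object of $\cat{A}$ factors through it. Let $\cat{E} \subseteq \cat{A}$ be the
full subcategory of objects isomorphic to $\tau F$ for some good $F$. Then the
functor $\cat{E} \to \cat{Z}$ is full and essentially surjective.

We claim that for good $F$ and $F'$ the natural map
\begin{equation}\label{ext}
  \Ext^1_{\cat{A}}(\tau F,\tau F') \longrightarrow
  \Hom_{\cat{D}}(\tau F,\tau F'[1])
\end{equation}
is bijective. Suppose that an extension has zero image. Its pullback to the
semi-free module $F$ then splits. The resulting map from $F$ to the middle term
factors through $\tau F$, so the extension itself splits. Conversely, an element
of the right side is represented by a graded split sequence
$0 \to F' \to F'' \to F \to 0$. Here $F''$ is good, since $\cat{Z}$ is closed
under extensions. The sequence stays exact under $\tau$, by the snake lemma and
the vanishing of $H^{-m-1}F$. This proves the claim. It also shows that
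$\cat{E}$ is closed under extensions in $\cat{A}$, so it is an exact category.

By \eqref{ext}, the objects of $\cat{E}$ whose images lie in $\cat{P}$ are both
projective and injective. For $M \in \cat{E}$, complete a right
$\cat{P}$-approximation to a triangle $M' \to P \to M \to M'[1]$. The long exact
sequences of this triangle and of its dual show that $M' \in \cat{Z}$. By
\eqref{ext}, the triangle is isomorphic to the image of a conflation of
$\cat{E}$ ending in $M$. Dually, there is a conflation starting in $M$ whose
middle term has image in $\cat{P}$. Hence $\cat{E}$ is Frobenius, and its
projective-injectives are exactly the objects with image in $\cat{P}$.

Let $f \colon L \to M$ be a morphism of $\cat{E}$ whose image factors through
$\cat{P}$. Since $\Hom(\cat{P},M'[1]) = 0$, the pullback along $f$ of the
conflation above splits. Thus $f$ factors through a projective-injective. It
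follows that $\underline{\cat{E}} \to \cat{Z}/[\cat{P}]$ is an equivalence, and
by Theorem~\ref{IY} so is $\underline{\cat{E}} \to \cat{D}/\thick\cat{P}$. The
latter is a triangle functor, because conflations give distinguished triangles
in $\cat{D}$ with natural connecting morphisms.
\end{proof}

\begin{lemma}\label{happel}
Regarding graded $R$-modules as $B$-modules of weight $0$ gives a fully faithful
triangle functor $\Db(\gr R) \to \cat{D}/\thick\cat{P}$.
\end{lemma}

\begin{proof}
Let $M, M' \in \Db(\gr R)$. The fiber of $B \Lten_R M \to M$ has weight $1$. It
therefore has a semi-free resolution with generators of positive weight, and no
nonzero morphisms to shifts of $M'$. Hence $\Db(\gr R) \to \cat{D}$ is fully
faithful.

Let $\cat{S}_-$ and $\cat{S}_+$ be the triangulated subcategories generated by
the twists of $B$ whose generators have weight $< 0$ and $\ge 0$, respectively.
The objects of $\cat{S}_+$ and $M'$ have no cohomology in negative weights, and
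$\DD M$ has weight $1$. So
\[
  \Hom(\cat{S}_-,\cat{S}_+) = 0, \qquad \Hom(\cat{S}_-,M') = 0, \qquad
  \Hom(M,\cat{S}_+) = 0 .
\]
By the first equality, the objects $S$ that fit into a triangle
$S_- \to S \to S_+ \to S_-[1]$ with $S_\pm \in \cat{S}_\pm$ form a triangulated
subcategory. Its thick closure is $\thick\cat{P}$. So the morphisms $M \to M'$
in the quotient form the colimit of the spaces $\Hom(M'',M')$ over triangles
$M'' \to M \to S \to M''[1]$ with such $S$. By the third equality, $M \to S$
factors through $S_-$, so the triangles with $S \in \cat{S}_-$ are cofinal. For
these, $\Hom(M,M') \to \Hom(M'',M')$ is bijective by the second equality.
\end{proof}

\begin{theorem}\label{projective}
For every projective scheme $X$ over $k$, the category $\Db(\coh X)$ has a
Hom-finite Frobenius model.
\end{theorem}

\begin{proof}
By Serre's finiteness and vanishing theorems, the functor
$\cat{F} \mapsto \bigoplus_{n \ge 0} \mathrm{R}\Gamma(X,\cat{F}(n))$ takes
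values in the full subcategory $\Db(\gr_{\ge 0} R)$ of $\Db(\gr R)$. It is right
adjoint to sheafification on that subcategory, with invertible counit, so it is
fully faithful; cf.\ \cite[Sec.~2]{Orl09}. The theorem follows from
Lemmas~\ref{happel}, \ref{truncation} and \ref{frobenius}.
\end{proof}

\section{A proper dg algebra without finite models}\label{obstruction}

In the last section we show that smoothness cannot be dropped from
Theorem~\ref{finite-type}(2). A Toda bracket depends on four objects. In a
Frobenius category it is computed from data that depend on only three of them at
a time, and Hom-finiteness limits the size of those data.

Let $W_n = \{0,1\}^n$. We say that $\psi \colon W_n^4 \to k$ has \emph{split
rank at most $c$} if there are functions $p,q,p',q' \colon W_n^3 \to k^c$ with
\[
  \psi(w_1,w_2,w_3,w_4) =
  p(w_1,w_2,w_3) \cdot q(w_1,w_3,w_4) + p'(w_2,w_3,w_4) \cdot q'(w_1,w_2,w_4),
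\]
where the dot is the standard bilinear form on $k^c$.

\begin{lemma}[cf.\ \cite{RBG}]\label{count}
For all sufficiently large $n$, there is a subset $\Phi_n \subseteq W_n^4$ that
is not the support of any function of split rank at most $n^3$.
\end{lemma}

\begin{proof}
The $\mu = 2^{4n}$ values of such a function are given by quadratic polynomials
$g_w$ in the $\nu = 4n^3 2^{3n}$ coordinates of $p,q,p',q'$. For each support
$\Phi$ that occurs, choose a point $u_\Phi \in k^\nu$ realizing it and put
$g_\Phi = \prod_{w \in \Phi} g_w$. Then $g_\Phi(u_\Psi) \ne 0$ if and only if
$\Phi \subseteq \Psi$. By triangularity, the $g_\Phi$ are linearly independent.
They have degree at most $2\mu$, so there are at most $(2\mu+1)^\nu$ of them.
For large $n$ this is less than $2^\mu$.
\end{proof}

Fix such sets $\Phi_n$, and put $\Phi_n = \varnothing$ for the remaining $n$.
Let $\cat{H}$ be the following minimal, strictly unital $A_\infty$-category with
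objects $G_1,\dots,G_4$. Besides the identities, its morphism spaces have a
basis consisting of
\begin{itemize}
\item two loops $y^j_0, y^j_1 \colon G_j \to G_j$ of degree $1$, for each $j$;
\item arrows $x_j \colon G_j \to G_{j+1}$ of degree $1$, for $j = 1,2,3$;
\item an arrow $z \colon G_1 \to G_4$ of degree $2$.
\end{itemize}
We read a word in $W_n$ as a path of $n$ loops at any of the objects. For each
$(w_1,w_2,w_3,w_4) \in \Phi_n$, the operation $m_{4n+3}$ takes the value $z$ on
the path that traverses $w_1, x_1, w_2, x_2, w_3, x_3, w_4$ in this order. All
other operations on non-identity basis elements vanish. The $A_\infty$-relations
hold, because $z$ is never an input of a nonzero operation on such elements.

Let $A$ be a dg algebra quasi-isomorphic to the $16$-dimensional
$A_\infty$-algebra $\bigoplus_{i,j} \cat{H}(G_i,G_j)$, with the order of
multiplication chosen so that the homotopy category $\cat{T}$ of twisted
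complexes over $\cat{H}$ is a full triangulated subcategory of $\Perf A$. For
twisted complexes we refer to \cite[Sec.~3]{Sei}.

For $w \in W_n$, let $X_j(w)$ be the twisted complex made of $n+1$ copies of
$G_j$, numbered $0,\dots,n$, whose differential from copy $l-1$ to copy $l$ is
the loop given by the $l$th letter of $w$. Put $Y_j(w) = X_j(w)[j-1]$. This is
an iterated extension of $n+1$ copies of $G_j[j-1]$. Given
$(w_1,w_2,w_3,w_4) \in W_n^4$, abbreviate $X_j = X_j(w_j)$ and $Y_j = Y_j(w_j)$.
Let $\xi_j \colon X_j \to X_{j+1}[1]$ be $x_j$ from copy $n$ to copy $0$, and
let $\zeta \colon X_1 \to X_4[2]$ be $z$ from copy $0$ to copy $n$. For $i < j$,
the morphism complex from $X_i$ to $X_j$ has zero differential, and it vanishes
if $j = i+2$. In particular, $\zeta \ne 0$ in $\cat{T}$. Shifting the $\xi_j$,
we obtain morphisms
\[
  Y_1 \xrightarrow{\ f\ } Y_2 \xrightarrow{\ g\ } Y_3 \xrightarrow{\ h\ } Y_4,
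\]
each depending only on the words at its source and target.

Choose a triangle
$Y_2 \xrightarrow{g} Y_3 \xrightarrow{i} C \xrightarrow{\delta} Y_2[1]$. Since
$\Hom^*(Y_1,Y_3) = 0 = \Hom^*(Y_2,Y_4)$, there are unique morphisms
$\alpha \colon Y_1[1] \to C$ and $\beta \colon C \to Y_4$ with
$\delta\alpha = f[1]$ and $\beta i = h$. The \emph{Toda bracket}
$\langle h,g,f\rangle = \beta\alpha$ is independent of the triangle and is
preserved by fully faithful triangle functors.

\begin{lemma}\label{bracket}
The bracket $\langle h,g,f\rangle$ equals $\pm\zeta[1]$ if
$(w_1,w_2,w_3,w_4) \in \Phi_n$, and vanishes otherwise.
\end{lemma}

\begin{proof}
Up to shifts and signs, $C$ is the twisted complex $X_2 \oplus X_3$ with the
additional differential $\xi_2$, and $\alpha$ and $\beta$ are given by $\xi_1$
and $\xi_3$. Both are closed, since a nonzero operation involves all three
arrows $x_j$. Their composite is a sum of operations on paths
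$w', x_1, w_2, x_2, w_3, x_3, w''$, where $w'$ is a final segment of $w_1$ and
$w''$ is an initial segment of $w_4$. Such an operation vanishes unless all four
words have the same length, that is, unless $w' = w_1$ and $w'' = w_4$. The
remaining term is as stated.
\end{proof}

\begin{theorem}\label{counterexample}
There is no fully faithful triangle functor from $\cat{T}$ to the stable
category of a Hom-finite Frobenius category. Consequently, $\Perf A$ has no
Hom-finite Frobenius model, and $A$ is not quasi-isomorphic to a locally finite
dg algebra.
\end{theorem}

\begin{proof}
Suppose that $\cat{T} \subseteq \underline{\cat{E}}$ with $\cat{E}$ Hom-finite
and Frobenius. Fix objects $E_j \in \cat{E}$ representing $G_j[j-1]$ and
inflations $E_j \to I_j$ into projective-injectives. Since
$\Ext^1_{\cat{E}}(E,E') = \underline{\cat{E}}(E,E'[1])$, we may represent each
$Y_j(w)$, $w \in W_n$, by an iterated extension in $\cat{E}$ of $n+1$ copies of
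$E_j$. The horseshoe lemma gives an inflation $\iota_j \colon Y_j(w) \to J_j$,
where $J_j = I_j^{\oplus(n+1)}$. As $J_j$ is projective,
\[
  \dim \cat{E}(J_j,Y_l(w)) = (n+1)^2 \dim \cat{E}(I_j,E_l).
\]
Take $n$ so large that these dimensions are at most $n^3$ and $\Phi_n$ has the
property in Lemma~\ref{count}.

Choose representatives of $f$, $g$ and $h$ in $\cat{E}$, each depending only on
its two words. The composites $gf$ and $hg$ are stably zero and the $J_j$ are
injective. So we can choose
\begin{align*}
  u &= u(w_1,w_2,w_3) \colon J_1 \to Y_3 && \text{with } u\iota_1 = gf, \\
  v &= v(w_2,w_3,w_4) \colon J_2 \to Y_4 && \text{with } v\iota_2 = hg, \\
  f' &= f'(w_1,w_2) \colon J_1 \to J_2 && \text{with } f'\iota_1 = \iota_2 f.
\end{align*}
Identify $Y_j[1]$ with $J_j/Y_j$. The cone $C$ of $g$ is the pushout of $g$ and
$\iota_2$, with structure maps $i \colon Y_3 \to C$ and $i' \colon J_2 \to C$.
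The morphism $i'f' - iu$ vanishes on $Y_1$ and induces $\alpha$. The pair
$(h,v)$ induces $\beta$. Therefore $\langle h,g,f\rangle$ is the stable class of
\[
  vf' - hu \in \cat{E}(J_1/Y_1,Y_4) \subseteq \cat{E}(J_1,Y_4).
\]

For each pair $(w_1,w_4)$, choose a linear form on
$\underline{\cat{E}}(J_1/Y_1,Y_4)$ that is nonzero on $\zeta[1]$. Pull it back
to $\cat{E}(J_1/Y_1,Y_4)$ and extend it to a linear form
$\lambda = \lambda_{w_1,w_4}$ on $\cat{E}(J_1,Y_4)$. By Lemma~\ref{bracket}, the
function
\[
  \psi(w_1,w_2,w_3,w_4) = \lambda(vf') - \lambda(hu)
\]
has support $\Phi_n$. Fix bases of all the spaces $\cat{E}(J_1,Y_3(w_3))$ and
$\cat{E}(J_2,Y_4(w_4))$. Then $\lambda(hu)$ pairs the vector $u$, which depends
on $(w_1,w_2,w_3)$, with the linear form $\lambda(h \circ -)$, which depends on
$(w_1,w_3,w_4)$. Likewise, $\lambda(vf')$ pairs the vector $v$, which depends on
$(w_2,w_3,w_4)$, with the linear form $\lambda(- \circ f')$, which depends on
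$(w_1,w_2,w_4)$. So $\psi$ has split rank at most $n^3$, contrary to the choice
of $\Phi_n$. This proves the assertions about $\cat{T}$ and $\Perf A$.

Finally, suppose that $A$ is quasi-isomorphic to a locally finite dg algebra
$A'$. The map $Z^0A' \to H^0A' \cong k^4$ is a surjection of finite-dimensional
algebras, so the four idempotents lift. The corresponding summands of $A'$ form
a locally finite dg category, and its twisted complexes are a locally finite
enhancement of $\cat{T}$. By Lemma~\ref{frobenius}, this contradicts the first
assertion.
\end{proof}

\end{document}
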